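# What is the temperature of a moving vortex?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volovik proposed that a vortex moving with velocity $v_L$ in a Fermi superfluid acquires the temperature $(2/\pi)p_Fv_L$ through tunneling between its core levels, and that a vortex ring of area $A$ has the entropy $p_F^2A/6$. We replace these estimates by derived results. The tunneling exponent is an artifact of a two-level approximation, and the temperature arises only through contact with the heat bath. For a bath of gapless fermions we find the exact occupation of each Bogoliubov–de Gennes level. For a slow vortex it has a thermal exponent fixed by the complex singularity of the gap, with $T_{\rm eff}=\hbar v_L/\pi\xi$ for the profile $\tanh(r/\xi)$. For a fast vortex we obtain the core temperature in closed form for any minigap $\omega_0$ and lifetime $\tau$, with impurities and with arbitrary collisions between the core fermions. In the clean limit it equals $p_Fv_L/\pi$. The entropy obeys a sharp bound of Bekenstein type: for constant $\omega_0$, a vortex which sweeps the area $A$ along any trajectory produces at most $p_F^2A/3$ in its core. The same bound holds for the entropy emitted in steady motion, and a shrinking vortex ring reaches it. The ring then obeys the first law of black hole thermodynamics, with $T=(\hbar v_F/4\pi R)\ln(R/r_c)$ and ${\cal S}=p_F^2A/3$, independently of $\omega_0$ and $\tau$.

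## 1. Introduction

The core of a vortex in a Fermi superfluid carries a branch of fermion levels which crosses zero energy [3]. Motion of the vortex drives fermions along this branch, and so can heat the core even at zero ambient temperature. Volovik [1] compared this with the Unruh and Hawking effects. From the tunneling between two neighbouring levels he inferred

$$T_{\rm eff}={2\over\pi}p_Fv_L~,\qquad {\cal S}_{\rm ring}={1\over6}p_F^2A~.\tag{1.1}$$

He presented these formulas as speculations. His statistical estimate gave a higher temperature and a lower entropy, and reproduced (1.1) only for vanishing level spacing. The tunneling argument is still the basis of the analogy in [2].

Later work has clarified several related questions:

- The forces on the vortex follow from a kinetic equation [4,5]. In a clean core the spectral flow turns into Bloch oscillations [5,6].
- Genuine Landau–Zener transitions occur when impurities perturb the levels [7,8].
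- The heating of the core has been estimated for cooling by phonons [9] and by the emission of quasiparticles above the gap [10].
- Kopnin and Volovik [11] noted that the core levels have the state counting of a chiral string, and that a rotating anisotropic core can have a horizon.

To our knowledge, none of these works derives the temperature and the area law of Eq. (1.1).

We show that an isolated vortex has no tunneling temperature (Sec. 2). The problem with a fermionic heat bath is solved exactly (Sec. 3.1), which gives the true thermal exponent at small velocity (Sec. 3.2). At larger velocity the core has a temperature proportional to $p_Fv_L$ (Sec. 4). The area law turns out to be a sharp inequality (Secs. 5.1 and 5.2), which becomes an equality for the vortex ring (Sec. 5.3).

As in [1], the order parameter moves rigidly with the vortex. We put $\hbar=k_B=1$. Extensive quantities refer to unit length of the line, except for the total entropy ${\cal S}$ and the ring energy.

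## 2. Fermion zero modes on moving vortex.

Consider a singly quantized axisymmetric vortex in an $s$-wave superfluid. Far below the gap $\Delta_0$ the spectrum is

$$\epsilon=\omega_0(p_z)Q~,\qquad Q=\pm{1\over2},\pm{3\over2},\dots\tag{2.1}$$

The $z$ axis is directed so that $\omega_0>0$. Spin and particle-hole symmetry are taken into account by keeping one complex fermion for each $p_z$. The transverse momentum is ${\bf p}=p_\perp(\cos\theta,\sin\theta)$ with $p_\perp^2=p_F^2-p_z^2$, and $Q=-i\partial_\theta$.

With the measure $d\nu=(dp_z/2\pi\omega_0)(d\theta/2\pi)$ we define

$$\nu=\int d\nu~,\quad M={1\over2}\int d\nu\,p_\perp^2~,\quad D={1\over2}\int d\nu\,\omega_0p_\perp^2={p_F^3\over3\pi}~,\quad K={1\over2}\int d\nu\,\omega_0^2p_\perp^2~.\tag{2.2}$$

Here $\nu$ is the density of states and $M$ is the Kopnin mass. The coefficient of the spectral flow force is $D=\kappa C_0$, where $\kappa=\pi/m$ and $C_0=mp_F^3/3\pi^2$.

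For a vortex at the point ${\bf X}$ the single-particle Hamiltonian is

$$h({\bf X})=e^{-i{\bf p\cdot X}}\,\omega_0Q\,e^{i{\bf p\cdot X}}=\omega_0\left[Q+(\hat{\bf z}\times{\bf p})\cdot{\bf X}\right]~.\tag{2.3}$$

For ${\bf X}={\bf v}_Lt$ this is Eq. (4.1.1) of [1], up to a sign convention. Its eigenvalues are $\omega_0Q$ for every ${\bf X}$, real or complex, so the levels do not cross in the complex time plane. The branch point at $|t|=1/v_Lp_\perp$ found in [1] is produced by keeping only two levels. At that time the discarded matrix elements are as large as the retained ones.

The many-body problem is solved by the usual bosonization [12]. For each $p_z$ the operator $b=\sum_Qc^\dagger_Qc_{Q+1}$ obeys $[b,b^\dagger]=1$ and $[H(0),b]=-\omega_0b$. The total momentum is $\hat\Pi_x+i\hat\Pi_y=p_\perp b^\dagger$, so a translation by ${\bf X}$ shifts $b$ by a number of modulus $p_\perp|{\bf X}|/2$. Since $H(0)-\omega_0b^\dagger b$ commutes with $b$ and $b^\dagger$, the translated Hamiltonian is exactly quadratic in the displacement:

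$$H({\bf X}+{\bf d})=H({\bf X})+\hat{\bf F}\cdot{\bf d}+{1\over2}Kd^2~,\qquad\hat{\bf F}=\nabla_{\bf X}H~.\tag{2.4}$$

All the operators $H({\bf X})$ have the same spectrum, with zero ground state energy. The moving vortex supplies the power ${\bf F}\cdot\dot{\bf X}$ to the fermions, where ${\bf F}=\langle\hat{\bf F}\rangle$.

In the frame of the vortex the Hamiltonian is $H(0)-{\bf v}_L(t)\cdot\hat{\bf\Pi}$, which describes a driven oscillator. The ground state evolves into a coherent state with amplitude

$$\langle b\rangle={ip_\perp\over2}\int^tdt'\,(v_{Lx}-iv_{Ly})\,e^{-i\omega_0(t-t')}~.\tag{2.5}$$

If a constant velocity is switched on at $t=0$, then $|\langle b\rangle|=(p_\perp v_L/\omega_0)|\sin(\omega_0t/2)|$. This is the many-body form of Stone's Bloch oscillations [5]. The state stays pure and returns periodically to the ground state, so there is no transition rate from which a temperature could be read.

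## 3. Vortex in contact with heat bath.

### 3.1 Exact occupation numbers.

Let every point of the superfluid be coupled by tunneling to a reservoir of gapless fermions with a flat density of states. The reservoir is at rest and has the Fermi distribution $f_0$ with temperature $T_0$. It gives every quasiparticle the same lifetime $\tau$. A superconducting film on a normal metal is the standard example.

In this section we use the full Bogoliubov–de Gennes operator ${\cal H}$. For uniform motion it is time independent in the frame of the vortex, with bound states $|n\rangle$ of energy $\epsilon_n$. A reservoir fermion with energy $\epsilon$ in this frame has energy $\epsilon+{\bf v}_L\cdot{\bf p}$ in the frame of the reservoir. We neglect the shift of the chemical potential, of order $mv_L^2$.

The coupling is linear, so the reservoir can be eliminated exactly:

$$\left(i\partial_t-\epsilon_n+{i\over2\tau}\right)c_n=\eta_n~,\qquad\langle\eta_n^\dagger(t')\eta_n(t)\rangle={1\over\tau}\int{d\epsilon\over2\pi}\,g_n(\epsilon)\,e^{-i\epsilon(t-t')}~,\tag{3.1}$$

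where

$$g_n(\epsilon)=\langle n|f_0(\epsilon+{\bf v}_L\cdot\hat{\bf p})|n\rangle~.\tag{3.2}$$

The stationary solution is

$$\langle c_n^\dagger c_n\rangle=\int{d\epsilon\over2\pi}\,{\tau^{-1}\,g_n(\epsilon)\over(\epsilon-\epsilon_n)^2+1/4\tau^2}~.\tag{3.3}$$

Thus $g_n$ is the distribution function seen by the level, for any $\tau$. It is the Doppler image of the momentum distribution of that level. At weak coupling the level is filled at the rate $g_n(\epsilon_n)/\tau$ and emptied at the rate $[1-g_n(\epsilon_n)]/\tau$.

For $p_F\xi\gg1$, where $\xi$ is the core size, the momentum of a core state is spread uniformly over a thin shell of radius $p_\perp$. At $T_0=0$ this gives

$$g(\epsilon)={1\over\pi}\arccos{\epsilon\over p_\perp v_L}~,\qquad|\epsilon|<p_\perp v_L~.\tag{3.4}$$

The lowest level is appreciably populated only above the threshold $v_L=\omega_0/2p_\perp$. Below it, in the regime considered in [1], the population comes from the tail of the momentum distribution.

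### 3.2 Thermal exponent for slow vortex.

Let the vortex be carried by the superflow. Then in its own frame the operator

$${\cal H}=\begin{pmatrix}(\hat{\bf p}^2-p_\perp^2)/2m&\Delta\\ \Delta^*&-(\hat{\bf p}^2-p_\perp^2)/2m\end{pmatrix},\qquad\Delta=\Delta_0\tanh(r/\xi)\,e^{-i\phi}~,\tag{3.5}$$

does not depend on $v_L$. Take a state $\Psi$ below the gap with definite angular momentum. Its momentum distribution is isotropic. At $T_0=0$ we have $g_n(\epsilon)=W_n(\epsilon/v_L)$, where $W_n(k)$ is the probability that $p_x>k$. We shall prove that

$$\limsup_{k\to\infty}{\ln W_n(k)\over k}=-2a~,\qquad a={\pi\xi\over2}~,\tag{3.6}$$

provided that

$$Z^2<p_\perp^2-2m|\epsilon_n|~,\qquad Z=2m\Delta_0\xi~.\tag{3.7}$$

The upper bound in (3.6) holds without this condition.

*Upper bound.* The operator ${\cal H}(\zeta)=e^{i\zeta\hat p_x}{\cal H}e^{-i\zeta\hat p_x}$ is obtained by the shift $x\to x+\zeta$ in the elements $(x\mp iy)\Delta_0\tanh(r/\xi)/r$. These are even in $r$, and after the shift $|{\rm Im}\,r|\le|{\rm Im}\,\zeta|$. They are therefore bounded and analytic in $\zeta$ for $|{\rm Im}\,\zeta|<a$. The difference ${\cal H}(\zeta)-{\cal H}$ decreases as $1/r$ and does not move the essential spectrum.

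For such a family, the Combes–Thomas theorem [13] states that an eigenvector belonging to an isolated eigenvalue has a finite norm $\|e^{\lambda\hat p_x}\Psi\|$ for all $|\lambda|<a$. Hence $W_n(k)\le C_\lambda e^{-2\lambda k}$ for every $0<\lambda<a$.

*Lower bound.* Suppose that $W_n(k)=O(e^{-2a'k})$ with $a'>a$. By isotropy the same decay holds in all directions, so $\Psi(x,0)$ is analytic in the strip $|{\rm Im}\,x|<a'$. Write $\Psi=(\Phi_1(r)e^{il\phi},\Phi_2(r)e^{i(l+1)\phi})$ and $L_l=\partial_r^2+r^{-1}\partial_r-l^2/r^2$. The radial equations

$$\begin{aligned}(L_l+p_\perp^2+2m\epsilon_n)\Phi_1&=2m\Delta_0\tanh(r/\xi)\,\Phi_2~,\\(L_{l+1}+p_\perp^2-2m\epsilon_n)\Phi_2&=-2m\Delta_0\tanh(r/\xi)\,\Phi_1\end{aligned}\tag{3.8}$$

then hold throughout the strip. Their left sides are regular at the pole $r=ia$, so $\Phi_1(ia)=\Phi_2(ia)=0$.

Put $r=is$, multiply the equations by $s\Phi_1^*$ and $s\Phi_2^*$, add them and integrate over $0<s<a$. The boundary terms vanish and the centrifugal terms are nonnegative. With $V=2m\Delta_0\tan(s/\xi)$ we obtain

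$$\int_0^a s\left[\,|\partial_s\Phi|^2+(p_\perp^2-2m|\epsilon_n|)|\Phi|^2\right]ds\le\int_0^as\,V|\Phi|^2ds~.\tag{3.9}$$

On the other hand, $\cot y\le1/y$ gives

$$V\le{Z\over a-s}\le{1\over4(a-s)^2}+Z^2~.$$

Expanding $\int_0^as\,|\partial_s\Phi+\Phi/2(a-s)|^2ds\ge0$ and integrating by parts gives the Hardy inequality

$$\int_0^as\,|\partial_s\Phi|^2ds\ge\int_0^a{s\,|\Phi|^2\over4(a-s)^2}\,ds~.$$

Together with (3.9), these two inequalities imply $p_\perp^2-2m|\epsilon_n|\le Z^2$. This contradicts (3.7) and proves (3.6).

In the sense of (3.6), the ratio of the filling and emptying rates at $v_L\to0$ is therefore $e^{-\epsilon_n/T_{\rm eff}}$. The temperature is the same for all levels obeying (3.7):

$$T_{\rm eff}={v_L\over2a}={v_L\over\pi\xi}~.\tag{3.10}$$

For the BCS length $\xi=v_F/\pi\Delta_0$, condition (3.7) holds for $p_\perp\gtrsim0.64\,p_F$, and $T_{\rm eff}=\Delta_0v_L/v_F$.

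The temperature (3.10) is lower than (1.1) by the factor $2p_F\xi$. It has the form found by Intravaia [14] for an atom moving at a distance $a$ from a surface. Here the role of that distance is played by the pole of the gap function.

## 4. Temperature of fast vortex.

### 4.1 Balance of energy and momentum.

Now let $\omega_0,1/\tau\ll T\ll\Delta_0$ and $p_Fv_L\ll\Delta_0$, with $\omega_0\tau$ arbitrary. The levels can be treated as continuous and the kinetic equation [4,5] applies. In terms of the energy $\epsilon$ in the frame of the bath it reads

$$\partial_tf+\omega_0\partial_\theta f+\omega_0(\hat{\bf z}\times{\bf p})\cdot{\bf v}_L\,\partial_\epsilon f=-{f-f_0\over\tau}-{f-\bar f\over\tau_i}+I[f]~.\tag{4.1}$$

The term with $\bar f=\nu^{-1}\int d\nu\,f$ describes isotropic elastic scattering by impurities at rest. The term $I[f]$ describes collisions between the core fermions. It conserves their number, energy and momentum and does not decrease their entropy, but is otherwise arbitrary. We do not linearize in $v_L$.

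Let $\mu=\int d\epsilon\,[f-\Theta(-\epsilon)]$. Then

$${\bf\Pi}=\int d\nu\,{\bf p}\,\mu~,\qquad{\bf F}=\int d\nu\,\omega_0(\hat{\bf z}\times{\bf p})\,\mu~,\qquad E=\int d\nu\,d\epsilon\,\epsilon\,[f-\Theta(-\epsilon)]~.\tag{4.2}$$

Take the moments of (4.1), using $\int\partial_\epsilon f\,d\epsilon=-1$ and $\int\epsilon\,\partial_\epsilon f\,d\epsilon=-\mu$. The number $\int d\nu\,\mu$ relaxes to zero, and

$$\dot{\bf\Pi}={\bf F}-D\,\hat{\bf z}\times{\bf v}_L-{{\bf\Pi}\over\tau_1}~,\qquad{1\over\tau_1}={1\over\tau}+{1\over\tau_i}~,\tag{4.3}$$

$$\dot E={\bf F}\cdot{\bf v}_L-{1\over\tau}\left(E-{\pi^2\over6}\nu T_0^2\right)~.\tag{4.4}$$

Eq. (4.3) is the known momentum balance [5]. The collisions drop out of both equations.

Define the drift velocity ${\bf u}$ and the temperature $T$ of the core by

$${\bf\Pi}=M{\bf u}~,\qquad E={1\over2}Mu^2+{\pi^2\over6}\nu T^2~.\tag{4.5}$$

These are the parameters of the Fermi function $f_T(\epsilon-{\bf p\cdot u})$ which has the same momentum and energy as $f$.

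In a steady state, Eq. (4.3) gives ${\bf F}\cdot{\bf v}_L=M{\bf u}\cdot{\bf v}_L/\tau_1$. Inserting this into (4.4), we find

$$T^2=T_0^2+{p_*^2\over\pi^2}\left({2\tau\over\tau_1}\,{\bf u}\cdot{\bf v}_L-u^2\right)~,\qquad p_*^2={3M\over\nu}~.\tag{4.6}$$

Without impurities the bracket equals $v_L^2-|{\bf v}_L-{\bf u}|^2$. At $T_0=0$ the temperature then cannot exceed $p_*v_L/\pi$, whatever the function $\omega_0(p_z)$ and the collisions are. One has $p_*=p_F$ for constant $\omega_0$, and $p_*=\sqrt{9/8}\,p_F$ for $\omega_0\propto1/p_\perp$.

In the rest of Sec. 4 we take $\omega_0$ constant, as in Sec. 5 of [1]. Then ${\bf F}=D\,\hat{\bf z}\times{\bf u}$ and $D=\omega_0M$, so (4.3) becomes

$${\bf u}=\omega_0\tau_1\,\hat{\bf z}\times({\bf u}-{\bf v}_L)~.\tag{4.7}$$

Hence ${\bf u}$ is orthogonal to ${\bf u}-{\bf v}_L$, and

$${\bf u}\cdot{\bf v}_L=u^2=v_L^2\,{\omega_0^2\tau_1^2\over1+\omega_0^2\tau_1^2}~.$$

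The temperature of the moving vortex is therefore

$$T^2=T_0^2+\left({p_Fv_L\over\pi}\right)^2{\omega_0^2\tau_1^2\over1+\omega_0^2\tau_1^2}\left(1+{2\tau\over\tau_i}\right)~.\tag{4.8}$$

For a two-dimensional vortex one should replace $p_F^2$ by $3p_F^2/2$. The addition of temperatures in quadrature is familiar from hot electrons in wires [15].

For $T_0=0$, $\tau_i=\infty$ and $\omega_0\tau\gg1$, Eq. (4.8) gives $T=p_Fv_L/\pi$, half of the value (1.1). No limit $\omega_0\to0$ is needed.

### 4.2 Thermalization.

When the collisions are fast, $T$ is a true temperature. The entropy is

$$S=\int d\nu\,d\epsilon\,\chi(f)~,\qquad\chi=-f\ln f-(1-f)\ln(1-f)~.$$

The left side of (4.1) conserves $S$, and the impurities do not decrease it. Since $\chi$ is concave, the bath changes $S$ at a rate not less than $(S[f_0]-S)/\tau\ge-S/\tau$.

In a steady state the collisions therefore produce entropy at a rate of at most $S/\tau\le\pi^2\nu T/3\tau$. By (4.8) this bound does not depend on the collision rate. As that rate grows, $f$ must approach a function for which the collisions produce no entropy. If there are no further collision invariants, this function is $f_T(\epsilon-{\bf p\cdot u})$.

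### 4.3 Free vortex.

An ambient superflow ${\bf v}_s$ adds ${\bf p}\cdot{\bf v}_s$ to (2.3). This is a constant shift of ${\bf X}$ and leaves (4.1) unchanged.

By (4.3), the core fermions act on the condensate with the force $D\,\hat{\bf z}\times({\bf v}_L-{\bf u})$. For a free vortex this is balanced by the Magnus force $\rho\kappa\,\hat{\bf z}\times({\bf v}_s-{\bf v}_L)$. Putting $\rho=C_0$, as in [1], we get ${\bf u}={\bf v}_s$. At $T_0=0$, Eqs. (4.7) and (4.8) then give

$${\bf v}_L={\bf v}_s+{\hat{\bf z}\times{\bf v}_s\over\omega_0\tau_1}~,\qquad T={p_Fv_s\over\pi}\sqrt{1+{2\tau\over\tau_i}}~.\tag{4.9}$$

Thus $p_Fv_s/\pi$ is the lowest temperature of a free vortex. Without impurities it is attained for every $\omega_0\tau$.

The number $1/\pi$ belongs to an energy-independent lifetime, but the linear law is more general. At fixed ${\bf u}$, the terms containing ${\bf F}$ and ${\bf v}_L$ cancel in $\dot E-{\bf u}\cdot\dot{\bf\Pi}$. For a thermalized core without impurities and any $\tau(\epsilon)$, this leaves the condition

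$$\int d\nu\int{d\epsilon\over\tau(\epsilon)}\,(\epsilon-{\bf p\cdot u})\left[f_T(\epsilon-{\bf p\cdot u})-\Theta(-\epsilon)\right]=0~.\tag{4.10}$$

Neither $\omega_0$ nor the overall strength of the coupling enters it. For a power law $\tau(\epsilon)$, scaling gives $T=c\,p_Fv_s/\pi$. For example, $1/\tau\propto\epsilon^2$ leads to $21c^4+10c^2=3$, so that $c\approx0.46$.

## 5. Area law for vortex entropy.

### 5.1 Bound for arbitrary motion.

We return to discrete levels and arbitrary $\omega_0(p_z)$. The function $\ln(1+e^{-x})$ is convex, so for each $p_z$ the logarithm of the partition function obeys

$$2\sum_{Q>0}\ln(1+e^{-\beta\omega_0Q})\le{2\over\beta\omega_0}\int_0^\infty\ln(1+e^{-x})\,dx={\pi^2\over6\beta\omega_0}~.$$

Take any state of the core fermions, with von Neumann entropy $S$ and energy $E=\langle H({\bf X})\rangle$. Apply the Gibbs variational inequality with the Hamiltonian $H({\bf X}+{\bf d})$ of Eq. (2.4). For all $\beta>0$ and all ${\bf d}$,

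$$S\le\beta\left(E+{\bf F\cdot d}+{1\over2}Kd^2\right)+{\pi^2\nu\over6\beta}~.$$

Minimizing over ${\bf d}$ and $\beta$ gives

$$S^2\le{2\pi^2\nu\over3}\left(E-{F^2\over2K}\right)~.\tag{5.1}$$

This is the string counting noted in [11], sharpened by the term containing the force. In particular $F^2\le2KE$. The same proof applies to the distribution function of Sec. 4.

Let a straight vortex of length $L$ start in the ground state and move along any path of length $\ell$. Assume only that nothing but the motion of the vortex raises the mean energy of the core. Collisions, elastic scattering and cooling are allowed in any amount. Then

$$\dot E\le{\bf F}\cdot\dot{\bf X}\le\sqrt{2KE}\,|\dot{\bf X}|~,$$

and integration gives $E\le K\ell^2/2$. By (5.1), the total entropy ${\cal S}=SL$ is bounded by the swept area $A=\ell L$:

$${\cal S}\le\sigma A~,\qquad\sigma=\pi\sqrt{\nu K\over3}~.\tag{5.2}$$

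The scale of the minigap cancels in $\sigma$:

$$\sigma={p_F^2\over3}\quad(\omega_0={\rm const})~,\qquad\sigma={\pi p_F^2\over4\sqrt6}\approx0.32\,p_F^2\quad(\omega_0\propto1/p_\perp)~.\tag{5.3}$$

The constant cannot be lowered. A displacement made in a time short compared with $1/\omega_0$ leaves the state unchanged and gives $E=K\ell^2/2$. If the fermions then thermalize at rest with this energy, ${\cal S}=\sigma A$ to leading order for $1/p_F\ll\ell\ll\xi$.

### 5.2 Entropy emitted in steady motion.

In Eq. (4.1) the bath replaces the content of each level at the rate $1/\tau$. At $T_0=0$ the incoming occupations are 0 or 1 and carry no entropy. The outgoing ones remove the entropy $S/\tau$ per unit time.

Let $v_\parallel$ be the component of ${\bf v}_L$ along ${\bf F}$. In a steady state, Eq. (4.4) gives $E=\tau Fv_\parallel$. Therefore

$$E-{F^2\over2K}={1\over2}K\tau^2v_\parallel^2-{(F-K\tau v_\parallel)^2\over2K}\le{1\over2}K\tau^2v_\parallel^2~,$$

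and (5.1) yields

$${S\over\tau}\le\sigma v_\parallel~.\tag{5.4}$$

The emitted entropy is thus at most $\sigma$ times the area swept in the direction of the force. Only the energy balance was used, so this holds for any $\omega_0(p_z)$, any elastic scattering and any collisions.

### 5.3 Evaporation of vortex ring.

Consider a ring of radius $R$ and area $A=\pi R^2$, with $T_0=0$, constant $\omega_0$, no impurities and fast collisions. With logarithmic accuracy, each element is a free straight vortex in the self-induced axial flow

$$v_s={\kappa\over4\pi R}\ln{R\over r_c}~,$$

where $r_c\sim\xi$ is the core radius. By (4.9) the force ${\bf F}$ is radial, and the ring shrinks at the rate $|\dot R|=v_\parallel=v_s/\omega_0\tau$. Its temperature is

$$T_{\rm ring}={p_Fv_s\over\pi}={v_F\over4\pi R}\ln{R\over r_c}~.\tag{5.5}$$

Apart from the logarithm, this is the Hawking temperature $c/4\pi R$ with $v_F$ in place of $c$. The same prefactor is quoted in [2], where it is attributed to the tunneling formula of [1]. That formula actually gives twice this value.

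The entropy of the core is $S=\pi^2\nu T/3=p_F^2v_s/3\omega_0$ per unit length. Hence $S/\tau=p_F^2|\dot R|/3$, and the bound (5.4) is reached. Multiplying by $2\pi R$, we see that the entropy emitted by the ring equals the decrease of

$${\cal S}_{\rm ring}={1\over3}p_F^2A~.\tag{5.6}$$

The momentum of the ring is $\rho\kappa A$, so its energy changes by $dE_{\rm ring}=\rho\kappa v_s\,dA$. With $\rho\kappa=p_F^3/3\pi$ this is the first law,

$$dE_{\rm ring}=T_{\rm ring}\,d{\cal S}_{\rm ring}~.\tag{5.7}$$

The parameters $\omega_0$ and $\tau$ determine how fast the ring evaporates, but they do not enter (5.5)–(5.7). The condition $\omega_0\ll T\ll\Delta_0$ corresponds to the range $\xi\ll R/\ln(R/r_c)\ll p_F\xi^2$.

The area law does not require thermalization. Without collisions and for $\omega_0\tau\gg1$, the occupation is given by (3.4). Using

$$\int_{-1}^1\chi\!\left({\arccos x\over\pi}\right)dx={2\over\pi}\,{\rm Si}(\pi)~,\qquad\int{dp_z\over2\pi}\,p_\perp={p_F^2\over4}~,$$

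we find that the coefficient $1/3$ in (5.6) is replaced by ${\rm Si}(\pi)/2\pi\approx0.295$.

The entropy present in the core at a given moment is only the fraction $2v_s/\omega_0R\ll1$ of (5.6). This fraction also equals $2\tau|\dot R|/R$, which justifies the use of the steady state. The area law thus counts the entropy emitted during the life of the ring. This reconciles it with the much smaller entropy which the statistical estimate of [1] found inside the core.

## 6. Conclusion.

The analogy between vortex and black hole proposed in [1] holds in the following form.

(1) The motion of an isolated vortex produces only a coherent state. The tunneling temperature $(2/\pi)p_Fv_L$ does not exist.

(2) In a fermionic heat bath a slow vortex has a thermal exponent. Its temperature, Eq. (3.10), is set by the complex singularity of the gap function.

(3) A fast vortex has the temperature (4.8), for any $\omega_0\tau$ and any collisions. A free vortex is never colder than $p_Fv_s/\pi$.

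(4) The entropy produced in the core by any motion, and the entropy emitted in steady motion, are at most $\sigma$ per unit swept area. For constant minigap $\sigma=p_F^2/3$.

(5) A vortex ring reaches both limits at once. It evaporates according to $dE=Td{\cal S}$, with a temperature of Hawking form and an entropy proportional to its area.

These results have definite limits. The order parameter was not calculated self-consistently, and (3.10) refers to the profile (3.5) and to an ideally local bath. Statements (2), (3) and (5), and the bound on the emitted entropy, need a gapless bath with an energy-independent lifetime. They do not describe a fully gapped isolated liquid such as bulk $^3$He-B at zero temperature. The bound (5.2) needs no such bath, and holds as long as the fermions remain on the linear branch (2.1).
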